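\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Wr}{Wr}

\title{A short proof of Kazarian's recursion\\ for Masur--Veech volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazarian's quadratic recursion for the Hodge integrals $\la\tau_2^n\lambda_k\ra$
computes the Masur--Veech volumes of the principal strata of quadratic
differentials. Its known proofs start from a theorem that linear Hodge integrals
solve an integrable hierarchy. We prove it directly from the ELSV formula and the
string and dilaton equations, using a finite Wronskian and the Leibniz rule. The
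proof needs neither the theory of integrable hierarchies nor an inversion of the
ELSV formula, and it does not assume the Witten--Kontsevich theorem.
\end{abstract}

\section{Introduction}

Write
$\la\tau_{i_1}\cdots\tau_{i_n}\lambda_k\ra_g
=\int_{\M_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\lambda_k$.
This is zero unless $2g-2+n>0$, $0\le k\le g$ and $k+\sum i_j=3g-3+n$. Put
\[
c_{g,k}=\frac{\la\tau_0^2\tau_2^{3g-1-k}\lambda_k\ra_g}{(3g-1-k)!}
\qquad(g\ge1,\ 0\le k\le g),
\]
and $c_{g,k}=0$ otherwise. By a formula of Chen, M\"oller and Sauvaget \cite{CMS},
these numbers determine the Masur--Veech volumes of the principal strata of
quadratic differentials.

\begin{theorem}[Kazarian \cite{K2}]
We have $c_{1,0}=\frac1{12}$, and for all other pairs with $g\ge1$, $0\le k\le g$,
\[
c_{g,k}=\frac{g+1-k}{5g-2-k}\,c_{g,k-1}
+\frac{(5g-6-k)(5g-4-k)}{12}\,c_{g-1,k}
+\frac12\sum_{\substack{g_1+g_2=g\\k_1+k_2=k}}c_{g_1,k_1}c_{g_2,k_2}.
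\]
\end{theorem}

\noindent Outside this range of $(g,k)$ the recursion has no nonzero terms.

\paragraph{Previous proofs.}
The case $k=0$ is due to Itzykson and Zuber \cite{IZ}. It follows from the
Witten--Kontsevich theorem, of which \cite{BLS,Y} give recent short proofs. We know
of two proofs for general $k$.

Kazarian \cite{K2} deduces the recursion quickly from his theorem \cite{K1} that
linear Hodge integrals solve the KP hierarchy. The work lies in that theorem, which
is obtained from the ELSV formula in three steps.
\begin{enumerate}
\item[(a)] The Hurwitz series solves the KP hierarchy \cite{O}. This uses the
boson--fermion correspondence and the action of $\widehat{\mathfrak{gl}}(\infty)$ on
the Sato Grassmannian.
\item[(b)] The ELSV formula is inverted by a change of infinitely many variables,
constructed by Lagrange inversion.
\item[(c)] This change, corrected by a quadratic form, preserves the hierarchy. This
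is proved by writing it as a flow of Virasoro operators.
\end{enumerate}
The KP theorem has since been generalized, by the same scheme \cite{Kr}, through the
Givental group \cite{A}, and through topological recursion \cite{ABDKS}.

Yang, Zagier and Zhang \cite{YZZ} deduce the recursion from the first two flows of
the intermediate long wave (ILW) hierarchy and a structure theorem from \cite{DLYZ}.
That Hodge integrals solve this hierarchy is a theorem of Buryak \cite{B1}. Its
proof, also in the shortened form \cite{B2}, uses the polynomiality of
Dubrovin--Zhang hierarchies and the $\lambda_g$ theorem.

\paragraph{What is new.}
We use the same geometric input as Kazarian, namely the ELSV formula and the string
and dilaton equations, but none of (a)--(c). We never differentiate the Hurwitz
series with respect to its individual variables $p_m$. We use only the two
derivations that count sheets and branch points. The string and dilaton equations
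express these through insertions of $\tau_0$ and $\tau_1$, so there is nothing to
invert. The proof has three short lemmas.
\begin{enumerate}
\item To any given order, the Hurwitz series is a Wronskian of solutions of the heat
equation. This gives one quadratic identity in the two derivations.
\item By the ELSV formula, this identity is an equation for Hodge integrals in
$\tau_0$ and $\tau_1$.
\item The error in the equation that we need, which also involves $\tau_2$, solves
the linearization of the previous equation. Inspecting its lowest term shows that it
is zero.
\end{enumerate}
The recursion is then one coefficient of the last equation, as in \cite{K2}.

The statements of Lemmas 2 and 3 are known: they are forms of Buryak's first ILW
equation and Kazarian's first KP equation. Their proofs are, to our knowledge, new.
We neither need nor prove the rest of either hierarchy. The Wronskian identity in
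Lemma~1 is the classical Darboux--Crum identity \cite{Cr,Mat}, and we include its
proof. The idea of reaching the recursion from ILW is due to \cite{YZZ}; Lemma~3
makes the second flow and the structure theorem unnecessary. Its proof follows the
familiar principle that a higher flow is determined by its compatibility with the
first one (compare \cite[Lemma 2.4]{B1}).

\section{The facts that we use}

Let
\[
F=\sum_{g\ge0,\ n\ge1}\frac{\e^{2g-2}}{n!}\sum_{k,\,i_1,\dots,i_n\ge0}
(-1)^k\la\tau_{i_1}\cdots\tau_{i_n}\lambda_k\ra_g\;t_{i_1}\cdots t_{i_n}.
\]
It lies in the ring $R$ of Laurent series in $\e$ whose coefficients are power series
in $t_0,t_1,\dots$ with polynomial homogeneous parts. Write $\p_i=\p/\p t_i$.
Subscripts on elements of $R$ denote derivatives, so $F_{02}=\p_0\p_2F$. Let $D$ and
$E$ be the derivations given by
\[
Dt_i=t_{i+1},\quad D\e=0,\qquad\qquad Et_i=t_i,\quad E\e=\e .
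\]

\paragraph{String and dilaton equations \cite{W}.}
These hold with a factor $\lambda_k$, because $\lambda_k$ is a pullback under the
forgetful maps. With the initial values $\la\tau_0^3\ra_0=1$ and
$\la\tau_1\ra_1=\la\tau_0\lambda_1\ra_1=\frac1{24}$, they read
\begin{equation}\label{sd}
F_0=DF+\frac{t_0^2}{2\e^2}-\frac1{24},\qquad\qquad F_1=EF+\frac1{24}.
\end{equation}

\paragraph{Hurwitz numbers.}
By the Frobenius formula, the generating series $H(\e;p_1,p_2,\dots)$ of connected
simple Hurwitz numbers is given by
\begin{equation}\label{frob}
e^H=\sum_\nu\frac{\dim\nu}{|\nu|!}\,e^{\e\kappa(\nu)}s_\nu(p).
\end{equation}
Here $\nu$ runs over all partitions, $s_\nu$ is the Schur function in the power sums
$p_m$, and $\kappa(\nu)$ is the sum of the contents (column minus row) of the boxes
of $\nu$. Partitions with at most $n$ rows correspond to sequences
$0\le l_0<\dots<l_{n-1}$ by $l_i=i+\nu_{n-i}$. The dimension formula and the
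Jacobi--Trudi formula \cite[Chapter I]{Mac} say that
\begin{equation}\label{JT}
\frac{\dim\nu}{|\nu|!}=\frac{\prod_{i<j}(l_j-l_i)}{\prod_i l_i!},
\qquad\qquad s_\nu=\det(h_{l_i-j})_{0\le i,j<n},
\end{equation}
where $h_m$ is the complete symmetric function, and $h_m=0$ for $m<0$.

\paragraph{The ELSV formula \cite{ELSV}.}
Put $q_m=\frac{m^m}{m!}\e^{m+1}p_m$. Then
\[
H=\sum_{g\ge0,\ n\ge1}\frac{\e^{2g-2}}{n!}\sum_{m_1,\dots,m_n\ge1}
q_{m_1}\cdots q_{m_n}
\int_{\M_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_j(1-m_j\psi_j)} .
\]
For $(g,n)=(0,1)$ and $(0,2)$ the integral stands for $m_1^{-2}$ and
$(m_1+m_2)^{-1}$; these are cases of Hurwitz's genus zero formula \cite{GJ}. Thus
\begin{equation}\label{elsv}
H=F+\e^{-2}\Bigl(t_{-2}+\frac12\sum_{m,n\ge1}\frac{q_mq_n}{m+n}\Bigr),
\qquad\text{where}\quad t_i=\sum_{m\ge1}m^iq_m\quad(i\in\mathbb Z).
\end{equation}
By the Vandermonde determinant, the forms $t_0,t_1,\dots$ in the $q_m$ are linearly,
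hence algebraically, independent. So this substitution is injective on $R$, and we
regard elements of $R$ as series in $\e$ and $p$. The derivations $D$ and $E$ extend
to all such series by
\begin{equation}\label{DE}
D=\sum_m m\,p_m\frac{\p}{\p p_m},\qquad\qquad D+E=\e\,\p_\e ,
\end{equation}
since these formulas give $Dq_m=mq_m$ and $Eq_m=q_m$. Here and below, $\p_\e$ is
taken at fixed $p$.

\section{An identity for Hurwitz numbers}

\begin{lemma}
Let $H^\pm=e^{\pm\e D/2}H$ and $\Phi=H^+-H^-$. Then
\[
2\,\p_\e\Phi=(D\Phi)^2+D^2(H^++H^-).
\]
\end{lemma}

\begin{proof}
Fix $N\ge1$ and an auxiliary variable $x$. The power series
\[
f_j=\sum_{l\ge0}\frac{h_{l-j}}{l!}\,e^{\xi(l)},\qquad
\xi(l)=(l-N)\,x+(l-N)^2\,\frac\e2\qquad(0\le j\le N)
\]
are killed by the heat operator $T=2\p_\e-\p_x^2$. Let
$W_n=\Wr(f_0,\dots,f_{n-1})$ be the Wronskian in $x$. The Cauchy--Binet formula, the
Vandermonde determinant and \eqref{JT} give
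\[
W_n=\sum_{\nu\text{ with at most }n\text{ rows}}
\frac{\dim\nu}{|\nu|!}\,s_\nu\;e^{\xi(l_0)+\dots+\xi(l_{n-1})}.
\]
In particular $W_n$ has constant term $1$. For the empty partition the exponent is a
linear form $\theta$ in $x$ and $\e$. It is the same for $n=N$ and $n=N+1$, because
$\xi(N)=0$. Adding a box of content $c$ raises one $l_i$ from $c+n-1$ to $c+n$, and
so adds $x+(c+n-N-\frac12)\e$ to the exponent. Comparing with \eqref{frob}, we get
\begin{equation}\label{WH}
\log W_N\equiv\theta+e^{xD}H^-,\qquad\qquad\log W_{N+1}\equiv\theta+e^{xD}H^+
\end{equation}
modulo terms of weight greater than $N$, where $p_m$ has weight $m$.

Consider the differential operator $Af=\Wr(f_0,\dots,f_{N-1},f)/W_N$. It has the form
$A=\p_x^N-a\,\p_x^{N-1}+\cdots$ with $a=\p_x\log W_N$. The operator
\[
B=TA-AT-2a_xA=2A_\e-A_{xx}-2A_x\p_x-2a_xA
\]
involves only $\p_x$. (Subscripts on $A$ denote derivatives of its coefficients.)
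It has order less than $N$, since the terms with $\p_x^N$ cancel. It kills
$f_0,\dots,f_{N-1}$, whose Wronskian is invertible. Hence $B=0$.

Put $e^\phi=Af_N=W_{N+1}/W_N$. The equation $Bf_N=0$ says that $Te^\phi=2a_xe^\phi$,
that is,
\[
2\phi_\e=\phi_x^2+\p_x^2(\log W_{N+1}+\log W_N).
\]
Substitute \eqref{WH} and set $x=0$. The form $\theta$ drops out, and we obtain the
lemma up to weight $N$. Since $N$ is arbitrary, this finishes the proof.
\end{proof}

\section{The same identity for Hodge integrals}

Define operators on $R$ by
\[
\Delta=e^{\e\p_0/2}-e^{-\e\p_0/2}=\e\p_0+\frac{\e^3}{24}\p_0^3+\cdots,
\qquad\qquad\Sigma=e^{\e\p_0/2}+e^{-\e\p_0/2}.
\]

\begin{lemma}
We have $\ 2\e^{-1}\Delta(F_0+F_1)=(\Delta F_0)^2+\Sigma F_{00}$.
\end{lemma}

\begin{proof}
By \eqref{elsv}, $DH=DF+\e^{-2}(t_{-1}+t_0^2/2)$. Since $D$ commutes with $\p_0$ on
$R$, repeated use of the string equation gives
\[
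DH=F_0+\e^{-2}t_{-1}+\tfrac1{24},\qquad D^2H=F_{00},\qquad
D^3H=F_{000}-\e^{-2},\qquad D^jH=\p_0^jF\quad(j\ge4).
\]
The series $D\Phi$ and $D^2(H^++H^-)$ involve only positive even powers of $D$, so
\[
D\Phi=\Delta F_0,\qquad\qquad D^2(H^++H^-)=\Sigma F_{00}.
\]
In $\Phi=\e DH+\frac{\e^3}{24}D^3H+\cdots$ the two terms $\pm\e/24$ cancel, leaving
$\Phi=\Delta F+t_{-1}/\e$. Now $E$ kills $t_{-1}/\e$ and commutes with $\e\p_0$. So
$E\Phi=\Delta EF=\Delta F_1$ by the dilaton equation. By \eqref{DE},
\[
\e\,\p_\e\Phi=D\Phi+E\Phi=\Delta(F_0+F_1).
\]
Substituting these three expressions into Lemma~1 gives the claim.
\end{proof}

\section{Bringing in $\tau_2$}

\begin{lemma}
We have
$\ F_{01}=F_{11}-2F_{02}+\dfrac{\e^2}{12}F_{0000}+\dfrac{\e^2}{2}F_{00}^2$.
\end{lemma}

\begin{proof}
Let $K$ be the left side minus the right side. In this proof write $\p_x=\p_0$ and
$\p_y=2\e^{-1}(\p_0+\p_1)$. Then
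\begin{equation}\label{K}
K=(F_0+3F_1+2F_2)_x-\frac{\e^2}{12}\bigl(F_{xxxx}+3F_{yy}+6F_{xx}^2\bigr).
\end{equation}

\emph{Step 1: $K$ solves the linearization of Lemma~2.}
Put $v=\Delta F_x$ and $w=\Sigma F_{xx}$. Lemma~2 and its derivatives in $x$ and $y$
read
\[
\Delta F_y=v^2+w,\qquad v_y=2vv_x+w_x,\qquad\Delta F_{yy}=2vv_y+w_y .
\]
Define
\[
L(G)=\Delta G_y-\Sigma G_{xx}-2(v\,\Delta G)_x .
\]
If $Q$ is a differential operator in the $t_i$ with constant coefficients, then
Lemma~2 gives $L(QF)=Q(v^2)-2(v\,Q\Delta F)_x$. Therefore
\begin{align*}
L(\p_iF_x)&=(2v\,\p_iv)_x-2(v\,\p_iv)_x=0,\\
L(F_{xxxx})&=\bigl((v^2)_{xxx}-2vv_{xxx}\bigr)_x=3(v_x^2)_{xx},\\
L(F_{yy})&=2v_y^2-2v_x(2vv_y+w_y)=2(v_yw_x-v_xw_y).
\end{align*}
The shifts $e^{\pm\e\p_0/2}$ are ring homomorphisms, so $\Delta(F_{xx}^2)=v_xw$ and
$\Sigma(F_{xx}^2)=\frac12(v_x^2+w^2)$. Hence
\begin{align*}
L(F_{xx}^2)&=(v_xw)_y-\bigl((2vv_x+w_x)\,w\bigr)_x-\tfrac12(v_x^2)_{xx}\\
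&=v_xw_y-v_yw_x-\tfrac12(v_x^2)_{xx}.
\end{align*}
Adding these with the coefficients in \eqref{K} gives $L(K)=0$.

\medskip
\emph{Step 2: string and dilaton equations for $K$.}
Differentiating \eqref{sd} shows that the derivation $\p_0-D$ acts by
\[
F_{01}\mapsto F_{00},\qquad F_{11}\mapsto2F_{01},\qquad F_{02}\mapsto F_{01},\qquad
F_{0000}\mapsto0,\qquad F_{00}\mapsto\e^{-2}.
\]
It also shows that the derivation $\p_1-E$ multiplies each $n$th derivative of $F$ by
$n$, for $n\ge1$. The same derivation multiplies $\e^2$ by $-2$. Consequently
\begin{equation}\label{sdK}
K_0=DK,\qquad\qquad K_1=(E+2)K .
\end{equation}

\emph{Step 3: the lowest term.}
Suppose that $K_0\ne0$, and write $K_0=\e^{2g-2}V(t)+O(\e^{2g})$ with $g\ge0$ and
$V\ne0$. Applying $\p_0$ to \eqref{sdK} gives $V_0=DV$ and $V_1=(2g+1+E)V$. We have
\[
\Delta K=\e^{2g-1}V+O(\e^{2g+1}),\qquad\qquad v=\e^{-1}u+O(\e),
\]
where $u=t_0+(\text{terms of degree}\ge2)$ is the coefficient of $\e^{-2}$ in
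$F_{00}$. So the coefficient of $\e^{2g-2}$ in $L(K)=0$ is
$2(V_0+V_1)-2V_0-2(uV)_0=0$. That is,
\[
(2g+1+E)V=u_0V+u\,DV .
\]
Let $P$ be the lowest nonzero homogeneous part of $V$, and let $n$ be its degree.
Then $n\ge1$, because $K_0=DK$ vanishes at $t=0$. Since $D$ preserves degree, the
part of degree $n$ of the last equation is $(2g+1+n)P=P$. This is impossible.

Hence $DK=K_0=0$. A polynomial $P$ killed by $D$ is constant: if $t_j$ were its
variable of highest index, then $t_{j+1}$ would occur in $DP$ with coefficient
$\p_jP\ne0$. So $K$ does not depend on $t$. Now \eqref{sdK} gives $(E+2)K=0$, so $K$
is a constant multiple of $\e^{-2}$. The constant is zero, because the genus zero
part of $F$ has no terms of degree less than $3$.
\end{proof}

\section{Proof of the theorem}

For $a,n\ge0$ and $2g-2+a+n>0$, the string and dilaton equations give
\begin{equation}\label{red}
\frac{\la\tau_0^{a+1}\tau_2^{n+1}\lambda_j\ra_g}{(n+1)!}
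=\frac{\la\tau_0^{a}\tau_1\tau_2^{n}\lambda_j\ra_g}{n!}
=(2g-2+a+n)\,\frac{\la\tau_0^{a}\tau_2^{n}\lambda_j\ra_g}{n!}.
\end{equation}
In particular $c_{1,0}=2\la\tau_0\tau_2\ra_1=2\la\tau_1\ra_1=\frac1{12}$ and
$c_{1,1}=\la\tau_0\lambda_1\ra_1=\frac1{24}=\frac12c_{1,0}$. This is the theorem for
$g=1$.

Let $g\ge2$ and $0\le k\le g$. Put $m=3g-2-k$, so that $m\ge2$ and $2g+m=5g-2-k$. We
take the coefficient of $(-1)^k\e^{2g-2}t_2^m$ in each term of Lemma~3. The dimension
constraint determines which $\lambda$-class occurs.
\begin{itemize}
\item The term $F_{01}$ gives $\la\tau_0\tau_1\tau_2^m\lambda_k\ra_g/m!=c_{g,k}$, by
\eqref{red}.

\item Put $b=\la\tau_1\tau_2^m\lambda_{k-1}\ra_g/m!$, which is zero if $k=0$. The term
$F_{11}$ gives $-(2g-1+m)b$ by the dilaton equation, and $F_{02}$ gives $-(m+1)b$ by
the string equation. Also $c_{g,k-1}=(2g+m)b$ by \eqref{red}. So $F_{11}-2F_{02}$
gives
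\[
(m+3-2g)\,b=\frac{g+1-k}{5g-2-k}\,c_{g,k-1}.
\]

\item By two applications of \eqref{red}, the term $\e^2F_{0000}$ gives
\[
\frac{\la\tau_0^4\tau_2^m\lambda_k\ra_{g-1}}{m!}=(5g-4-k)(5g-6-k)\,c_{g-1,k}.
\]

\item When $t_i=0$ for all $i\ne2$, we have
$F_{00}=\sum_{g',k'}(-1)^{k'}c_{g',k'}\,\e^{2g'-2}t_2^{3g'-1-k'}$. So
$\e^2F_{00}^2$ gives $\sum c_{g_1,k_1}c_{g_2,k_2}$, summed over $g_1+g_2=g$ and
$k_1+k_2=k$.
\end{itemize}
Inserting these four values into Lemma~3 gives the recursion. \qed

\begin{remark}
The argument also proves Witten's KdV equation. Give $t_i$ degree $1-i$ and $\e^2$
degree~$3$, so that the terms of $F$ containing $\lambda_k$ have degree $k$. The part
of degree $-1$ of Lemma~3 is
$G_{01}=\frac{\e^2}{12}G_{0000}+\frac{\e^2}{2}G_{00}^2$, where $G$ is the part of $F$
with $k=0$.
\end{remark}

\end{document}
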